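\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Kinf}{\mathcal{K}_{\inf}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\Dir}{\mathrm{Dir}}
\newcommand{\DP}{\mathrm{DP}}
\newcommand{\ualpha}{\overline{\alpha}}
\newcommand{\up}{\overline{p}}
\newcommand{\bPhi}{\overline{\Phi}}
\newcommand{\rmi}{\mathrm{i}}
\newcommand{\rmd}{\mathrm{d}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\title{Gaussian Comparison for Dirichlet Weighted Sums\\ with Optimal Parameter Shifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
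\maketitle

\begin{abstract}
We compare the tail of a Dirichlet weighted sum with a Gaussian tail whose argument is given by the minimal Kullback--Leibler divergence. Belomestny, M\'enard, Naumov, Tiapkin and Valko proved such a comparison up to factors $1\pm\varepsilon$. They add $1$ to one of the two extreme Dirichlet parameters and assume that both exceed about $290\,\varepsilon^{-2}$. We remove the factors and the assumption. We also reduce the shift from $1$ to $1/2$ in the lower bound and to $1/3$ in the upper bound, and we show that both values are best possible. The proof writes the tail probability as an average of angles along a steepest descent path and compares each angle with its Gaussian counterpart. The inequalities extend to Dirichlet processes with an arbitrary base measure. They yield a Bernstein inequality for the Bayesian bootstrap with the exact Gaussian leading term, as well as bounds for medians and binomial tails.
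\end{abstract}

\section{Introduction}

The posterior law of a mean under a Dirichlet prior is the law of a weighted sum $wf=\sum_j w_jf(j)$ with $w\sim\Dir(\alpha)$. Its tails determine the credible intervals of the Bayesian bootstrap \cite{rubin} and the amount of exploration in Thompson sampling \cite{riou}. On the logarithmic scale they are governed by the minimal Kullback--Leibler divergence $\Kinf$ \cite{ganesh}. Applications call for upper and lower bounds that hold at every sample size and do not deteriorate with the dimension.

Our starting point is the main theorem of Belomestny, M\'enard, Naumov, Tiapkin and Valko \cite[Theorem~1]{bmntv}. In the notation fixed below, let $f$ take its minimum $0$ at index $0$ and its maximum $b$ at index $m$. They prove that, for $\varepsilon\in(0,1)$ and $\mu\in(\up f,b)$,
\begin{equation}\label{eq:old}
\frac{\P_{w\sim\Dir(\alpha+e_0)}(wf\ge\mu)}{1+\varepsilon}
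\le \bPhi\Bigl(\sqrt{2\ualpha\,\Kinf(\up,\mu,f)}\Bigr)
\le \frac{\P_{w\sim\Dir(\alpha+e_m)}(wf\ge\mu)}{1-\varepsilon},
\end{equation}
provided that $\min(\alpha_0,\alpha_m)\ge c_0\varepsilon^{-2}$, where $c_0=\frac2\pi(8+49\sqrt6/9)^2\approx290$. To guarantee this condition for all data, a prior has to put hundreds of pseudo-observations at each end of the range.

We make three contributions. First, we prove \eqref{eq:old} with $\varepsilon=0$ for every $\alpha$, including vectors with $\alpha_0=\alpha_m=0$. Second, we find the smallest shifts for which this is true: they are $\frac13e_0$ and $\frac12e_m$. Third, we carry the result over to Dirichlet processes and derive explicit bounds on posterior quantiles and medians.

For $m=1$ the sum has a Beta distribution. Gaussian comparisons without error factors then go back to Alfers and Dinges \cite{alfers}. Zubkov and Serov \cite{zubkov} gave a complete proof of their binomial form, which corresponds to unit shifts, and Harremo\"es \cite{harremoes} treated other one-parameter families. These arguments use explicit one-dimensional densities. For general $m$, Tiapkin et al.\ \cite{tiapkin} obtained a Gaussian lower bound when an extreme parameter is at least of order $\log\ualpha$. The two-sided bound \eqref{eq:old} followed, and it is the strongest earlier comparison of this type that we know. More recently, Perrault \cite{perraultA,perraultB} refined the Beta inequalities of Henzi and D\"umbgen \cite{henzi} and extended them to Dirichlet processes. His results are exponential upper bounds with a perturbed $\Kinf$ in the exponent. We compare them with ours in Section~\ref{sec:main}.

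\paragraph*{Notations}
Fix $m\ge1$, $b>0$ and a function $f\colon\{0,\dots,m\}\to[0,b]$ with $f(0)=0$ and $f(m)=b$. Let $\Delta_m$ be the set of probability vectors on $\{0,\dots,m\}$, write $pf=\sum_jp(j)f(j)$, and let $e_0,\dots,e_m$ be the coordinate vectors. A \emph{parameter} is a nonzero vector $\alpha\in[0,\infty)^{m+1}$. We put $\ualpha=\sum_j\alpha_j$ and $\up=\alpha/\ualpha$. The law $\Dir(\alpha)$ is that of $(G_j/\sum_iG_i)_j$ for independent $G_j\sim\mathrm{Gamma}(\alpha_j,1)$, with $G_j=0$ if $\alpha_j=0$. We write $\Phi$ for the standard normal distribution function, $\bPhi=1-\Phi$, and $\HH=\{z\in\mathbb C:\im z>0\}$. Complex logarithms and powers are principal.

\section{Main Results}\label{sec:main}

For $p\in\Delta_m$ and $\mu\in(0,b)$ let
\[
\Kinf(p,\mu,f)=\inf\{\KL(p,q):q\in\Delta_m,\ qf\ge\mu\}.
\]
For a probability measure $\eta$ on $[0,b]$, let $\Kinf(\eta,\mu)$ be the infimum of $\KL(\eta,\eta')$ over probability measures $\eta'$ on $[0,b]$ with mean at least $\mu$. We use the variational formula of Honda and Takemura \cite{honda},
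\begin{equation}\label{eq:dual}
\Kinf(\eta,\mu)=\max_{0\le\lambda\le1/(b-\mu)}\int\log\bigl(1-\lambda(x-\mu)\bigr)\,\eta(\rmd x).
\end{equation}
The same formula with $\eta=p\circ f^{-1}$ gives $\Kinf(p,\mu,f)$; see also \cite[Section~1.1]{perraultB}. We abbreviate the crossing probability by
\begin{equation}\label{eq:Q}
Q(\alpha,\mu)=\P_{w\sim\Dir(\alpha)}(wf\ge\mu)=\P\Bigl(\sum_{j=0}^m(f(j)-\mu)G_j\ge0\Bigr).
\end{equation}
The second expression shows that $Q$ is nonincreasing in $\alpha_0$ and nondecreasing in $\alpha_m$. If $\alpha_0+\alpha_m>0$, the sum in \eqref{eq:Q} has a density. In that case $\P(wf=\mu)=0$ and $Q$ is continuous at $(\alpha,\mu)$.

\begin{theorem}\label{thm:main}
Let $\alpha$ be any parameter and let $\mu\in(0,b)$ satisfy $\mu\ge\up f$.
\begin{description}
\item[Lower Bound] For $\alpha^+=(\alpha_0,\dots,\alpha_{m-1},\alpha_m+\frac12)$,
\[
\P_{w\sim\Dir(\alpha^+)}(wf\ge\mu)\ \ge\ \bPhi\Bigl(\sqrt{2\ualpha\,\Kinf(\up,\mu,f)}\Bigr).
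\]
\item[Upper Bound] For $\alpha^-=(\alpha_0+\frac13,\alpha_1,\dots,\alpha_m)$,
\[
\P_{w\sim\Dir(\alpha^-)}(wf\ge\mu)\ \le\ \bPhi\Bigl(\sqrt{2\ualpha\,\Kinf(\up,\mu,f)}\Bigr).
\]
\end{description}
\end{theorem}

To cover both sides of the mean, we use the signed root, as in \cite{alfers,bmntv}:
\[
r(\alpha,\mu)=
\begin{cases}
\sqrt{2\ualpha\,\Kinf(\up,\mu,f)},&\mu\ge\up f,\\[2pt]
-\sqrt{2\ualpha\,\Kinf(\up,b-\mu,b-f)},&\mu<\up f.
\end{cases}
\]

\begin{corollary}\label{cor:all}
For every parameter $\alpha$ and every $\mu\in(0,b)$,
\begin{equation}\label{eq:all}
Q(\alpha+\tfrac12e_0,\mu)\le\bPhi\bigl(r(\alpha,\mu)\bigr)\le Q(\alpha+\tfrac12e_m,\mu).
\end{equation}
One may replace $\frac12e_0$ by $\frac13e_0$ if $\mu\ge\up f$, and $\frac12e_m$ by $\frac13e_m$ if $\mu\le\up f$.
\end{corollary}

\begin{corollary}\label{cor:two}
If $\min(\alpha_0,\alpha_m)\ge\frac12$, then for every $\mu\in(0,b)$,
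\[
\bPhi\bigl(r(\alpha-\tfrac12e_m,\mu)\bigr)\le\P_{w\sim\Dir(\alpha)}(wf\ge\mu)\le\bPhi\bigl(r(\alpha-\tfrac12e_0,\mu)\bigr).
\]
\end{corollary}

The shifts in Theorem~\ref{thm:main} cannot be reduced, even for Beta distributions with large parameters.

\begin{proposition}\label{prop:opt}
Let $m=b=1$ and $L>0$. Let $\mathcal S_L$ be the set of pairs $(\alpha,\mu)$ with $\min(\alpha_0,\alpha_1)\ge L$ and $\up f<\mu<1$.
\begin{enumerate}
\item[(i)] If $0\le c<\frac12$, then $\inf_{\mathcal S_L}Q(\alpha+ce_1,\mu)/\bPhi(r(\alpha,\mu))=0$.
\item[(ii)] If $0\le c<\frac13$, then $Q(\alpha+ce_0,\mu)>\bPhi(r(\alpha,\mu))$ for some $(\alpha,\mu)\in\mathcal S_L$.
\end{enumerate}
\end{proposition}

\paragraph*{Discussion}
\begin{itemize}
\item By the monotonicity of $Q$, Theorem~\ref{thm:main} holds for all larger shifts. It therefore implies \eqref{eq:old} with $\varepsilon=0$. Together with Proposition~\ref{prop:opt}, it shows that the universally valid nonnegative shifts are exactly $[\frac12,\infty)$ for the lower bound and $[\frac13,\infty)$ for the upper bound. By reflection, both halves in \eqref{eq:all} are needed when $\mu$ ranges over all of $(0,b)$.
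\item The constant $1$ in front of the Gaussian tail is also optimal. Take $\alpha=np$ with $p$ of full support, and $\mu=pf$. By the central limit theorem, both probabilities in Theorem~\ref{thm:main} tend to $\frac12=\bPhi(0)$ as $n\to\infty$.
\item The two sides of \eqref{eq:all} are close. Their difference integrates over $\mu$ to a difference of means, equal to $b/(2\ualpha+1)$. Since $Q(\alpha,\mu)$ also lies between them, every parameter satisfies
\[
\int_0^b\bigl|Q(\alpha,\mu)-\bPhi(r(\alpha,\mu))\bigr|\,\rmd\mu\le\frac{b}{2\ualpha+1}.
\]
\end{itemize}

The upper bounds of \cite{perraultA,perraultB} are complementary to ours. Take $\alpha=np$ as above and $\mu=pf+x\sqrt{\mathrm{Var}_p(f)/n}$ with $x>0$. The Chernoff bound $\exp(-\ualpha\Kinf)$ tends to $e^{-x^2/2}$, and a bounded perturbation of $\alpha$ does not change this limit. Both sides of Corollary~\ref{cor:two} tend to the true value $\bPhi(x)$. On the other hand, for fixed $\alpha$ and $\mu$ very close to $b$, the exponential bounds are smaller than our upper bound. They have no counterpart to our lower bound.

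\section{Application: Quantiles of the Dirichlet process posterior}

Theorem~\ref{thm:main} needs no mass at the endpoints, so it passes to general base measures. Let $g$ be a measurable function from a space $\mathsf X$ to $[0,1]$, with $g(x_0)=0$ and $g(x_1)=1$. Such points can always be adjoined to $\mathsf X$. Let $\nu$ be a finite measure on $\mathsf X$ with total mass $N>0$, and let $\DP(\nu)$ denote the Dirichlet process with base measure $\nu$ \cite{ferguson}. Write $\eta$ for the law of $g$ under $\nu/N$, and $\mu_\eta$, $\sigma_\eta^2$ for its mean and variance.

\begin{theorem}\label{thm:dp}
For every $\mu\in(0,1)$ with $\mu\ge\mu_\eta$,
\[
\P_{D\sim\DP(\nu+\frac13\delta_{x_0})}(Dg\ge\mu)\le\bPhi\Bigl(\sqrt{2N\,\Kinf(\eta,\mu)}\Bigr)\le\P_{D\sim\DP(\nu+\frac12\delta_{x_1})}(Dg\ge\mu).
\]
\end{theorem}

\begin{proof}
Let $g_k=\lfloor kg\rfloor/k$ and let $\eta_k$ be its law under $\nu/N$. Then $Dg_k$ is a Dirichlet weighted sum with $f(j)=j/k$, and the mean of $\eta_k$ is at most $\mu$. Theorem~\ref{thm:main} gives the claim for $g_k$. Since $g-1/k\le g_k\le g$, formula \eqref{eq:dual} yields, for large $k$,
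\[
\Kinf(\eta,\mu)\le\Kinf(\eta_k,\mu)\le\Kinf(\eta,\mu+1/k).
\]
The function $\Kinf(\eta,\cdot)$ is finite and convex on $(0,1)$, hence continuous. So the Gaussian terms converge.

The probabilities converge as well, because $Dg_k\to Dg$ and $\P(Dg=\mu)=0$. To see the latter, note that under $\DP(\nu+c\delta_{x_i})$ the variable $Dg$ has the law of $(1-W)D'g+Wg(x_i)$, with independent $W\sim\mathrm{Beta}(c,N)$ and $D'\sim\DP(\nu)$. As $g(x_i)\ne\mu$, at most one value of $W$ makes this equal to $\mu$, given $D'$.
\end{proof}

\begin{proposition}[Hoeffding and Bernstein inequalities]\label{prop:bern}
If $D\sim\DP(\nu+\frac13\delta_{x_0})$, then for every $x>0$,
\[
\P\left(Dg-\mu_\eta\ge\min\left\{\frac{x}{2\sqrt N},\ \frac{\sigma_\eta x}{\sqrt N}+\frac{x^2}{2N}\right\}\right)\le\bPhi(x).
\]
\end{proposition}

\begin{proof}
Put $\ell=x^2/(2N)$, let $d$ be either term in the minimum, and set $\mu=\mu_\eta+d$. Since $Dg<1$ almost surely, we may assume $\mu<1$. By Theorem~\ref{thm:dp} it suffices to show that $\Kinf(\eta,\mu)\ge\ell$. For the first term this is Pinsker's inequality, $\Kinf(\eta,\mu)\ge2d^2$.

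For the second term, $d=\sigma_\eta\sqrt{2\ell}+\ell$. Given $s\in[0,1)$, the value $\lambda=s/(1-sd)$ is admissible in \eqref{eq:dual}. Using $\log(1-y)\ge-y-y^2/(2(1-s))$ for $y\le s$, we get
\[
\Kinf(\eta,\mu)\ge-\log(1-sd)+\E_{X\sim\eta}\log\bigl(1-s(X-\mu_\eta)\bigr)\ge sd-\frac{s^2\sigma_\eta^2}{2(1-s)}.
\]
The right-hand side equals $\ell$ at $s=\sqrt{2\ell}/(\sigma_\eta+\sqrt{2\ell})$. If $\sigma_\eta=0$, let $s\uparrow1$ instead.
\end{proof}

Let $\widehat P_n$ be the empirical measure of $n$ observations. Under a prior $\DP(\nu_0+\frac13\delta_{x_0})$, Proposition~\ref{prop:bern} applies to the posterior with $\nu=\nu_0+n\widehat P_n$. For $\nu_0=0$ and $\delta<\frac12$, the posterior $(1-\delta)$-quantile of the mean is therefore at most
\[
\widehat P_ng+x_\delta\sqrt{\frac{\mathrm{Var}_{\widehat P_n}(g)}{n}}+\frac{x_\delta^2}{2n},\qquad x_\delta=\bPhi^{-1}(\delta).
\]
The coefficient $x_\delta$ is the one given by the central limit theorem for the Bayesian bootstrap \cite{lo}. The corresponding coefficient in \cite[Proposition~2]{bmntv} is $\sqrt{4\log((1+\varepsilon)/\delta)}$, and there the prior must put mass at least $c_0\varepsilon^{-2}+1$ on each of $x_0$ and $x_1$.

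\section{Application: Medians and binomial tails}

Chen and Rubin \cite{chen} proved that the median of $\mathrm{Gamma}(s,1)$ exceeds $s-\frac13$. At $\mu=\up f$, Theorem~\ref{thm:main} gives an analogue in every dimension.

\begin{corollary}
If $\min(\alpha_0,\alpha_m)>\frac13$ and $w\sim\Dir(\alpha)$, then
\[
\frac{\sum_j\alpha_jf(j)-b/3}{\ualpha-1/3}\le\operatorname{median}(wf)\le\frac{\sum_j\alpha_jf(j)}{\ualpha-1/3}.
\]
\end{corollary}

\begin{proof}
Call the two bounds $\mu_-$ and $\mu_+$. They are the means of $wf$ for the parameters $\alpha-\frac13e_m$ and $\alpha-\frac13e_0$, respectively. The last assertion of Corollary~\ref{cor:all} gives $Q(\alpha,\mu_+)\le\frac12\le Q(\alpha,\mu_-)$. Finally, $Q(\alpha,\cdot)$ is continuous and strictly decreasing on $(0,b)$.
\end{proof}

Now take $m=b=1$ and $\mu\in(0,1)$. For $x,y>0$ put
\[
R(x,y)=\operatorname{sgn}\Bigl(\frac{x}{x+y}-\mu\Bigr)\sqrt{2x\log\frac{x}{(x+y)\mu}+2y\log\frac{y}{(x+y)(1-\mu)}}.
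\]
If $X\sim\mathrm{Bin}(n,\mu)$ and $0\le k<n$, then $\P(X\le k)=Q((n-k,k+1),\mu)$. Corollary~\ref{cor:two} becomes
\begin{equation}\label{eq:bin}
\Phi\bigl(R(k+\tfrac12,\,n-k)\bigr)\le\P(X\le k)\le\Phi\bigl(R(k+1,\,n-k-\tfrac12)\bigr).
\end{equation}
For $1\le k\le n-2$, the bounds of Zubkov and Serov \cite{zubkov} are $\Phi(R(k,n-k))$ and $\Phi(R(k+1,n-k-1))$. The derivative $\partial_x(R^2/2)=\log\frac{x}{(x+y)\mu}$ has the sign of $R$, so $R$ is strictly increasing in $x$. Likewise it is strictly decreasing in $y$. Both sides of \eqref{eq:bin} are thus strictly tighter than theirs. Fractional parameter corrections have a long history for $m=1$, see for example \cite{peizer}, and our claim of novelty concerns general $m$.

\section{Proof of the main results}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Put $a_j=f(j)/\mu-1$, so that $-1=a_0\le a_j\le a_m$ and $a_m>0$. Define
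\[
\Lambda(z)=\sum_{j=0}^m\alpha_j\log(1-a_jz).
\]
This function is holomorphic off the real rays $(-\infty,-1]$ and $[1/a_m,\infty)$. With $r=r(\alpha,\mu)$, formula \eqref{eq:dual} reads
\begin{equation}\label{eq:r}
\frac{r^2}{2}=\sup_{0\le s<1/a_m}\Lambda(s).
\end{equation}
Until the last step of the proof we assume that
\begin{equation}\label{eq:reg}
\alpha_0>0,\qquad\alpha_m>0,\qquad\mu>\up f.
\end{equation}
Then $\Lambda$ is strictly concave on $[0,1/a_m)$, satisfies $\Lambda(0)=0<\Lambda'(0)$, and tends to $-\infty$ at $1/a_m$. Hence $r>0$, and the supremum is attained at a unique point $\lambda^\star\in(0,1/a_m)$.

For $a\in\{-1,a_m\}$, $c>0$ and $z\in\HH$, define the angle
\[
\theta_{a,c}(z)=\im\int_{s_0}^z\frac{\rmd v}{v(1-av)^c}.
\]
Here the path runs in $\HH$ from any real $s_0>0$ with $as_0<1$. The choice of $s_0$ does not matter, since the integrand is real at such points. For $c=0$ this definition would give $\arg z$.

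The proof in \cite{bmntv} expands a density integral around its saddle point and estimates the remainder. We instead integrate along the whole steepest descent path, a classical device in saddle point approximation \cite{daniels,lugannani,temme}. This gives the following identity, proved in Appendix~\ref{app:rep}.

\begin{proposition}\label{prop:rep}
Assume \eqref{eq:reg}. There is a continuous path $(z_t)_{t>0}$ in $\HH$ with $\Lambda(z_t)=(r^2+t^2)/2$ such that, for $j\in\{0,m\}$ and $c>0$,
\begin{equation}\label{eq:rep}
Q(\alpha+ce_j,\mu)=\frac1\pi\int_0^\infty\theta_{a_j,c}(z_t)\,t\,e^{-(r^2+t^2)/2}\,\rmd t.
\end{equation}
\end{proposition}

The Gaussian tail has a representation of the same form, a version of Craig's formula \cite{craig}:
\begin{equation}\label{eq:craig}
\bPhi(r)=\frac1\pi\int_0^\infty\arctan(t/r)\,t\,e^{-(r^2+t^2)/2}\,\rmd t.
\end{equation}
To see this, integrate the planar standard Gaussian density over $\{x_1\ge r\}$ in polar coordinates. That half-plane contains a fraction $\arctan(t/r)/\pi$ of the centered circle of radius $\sqrt{r^2+t^2}$.

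It remains to compare the two angles for each $t$. Since $\Lambda$ is linear in $\alpha$, we can argue by duality, as in Chebyshev-type moment problems \cite{karlin}. The next lemma provides the test function for both bounds.

\begin{lemma}\label{lem:test}
Let $z\in\HH$, $\kappa\in(0,1)$ and $s\in(0,1/a_m)$. Let $C$ be the unique complex number with $\re C=\kappa$ and $\re(Cz)=s$. For real $x<1/s$ put
\[
h(x)=\log(1-sx)-\re\bigl[C\log(1-zx)\bigr].
\]
Then $h(0)=0$, and $h'(x)$ has the sign of $x\,q(x)$, where
\[
q(x)=2s\re z-s^2-\kappa|z|^2-(1-\kappa)s|z|^2x.
\]
If $\Lambda(z)$ is real, then $\sum_j\alpha_jh(a_j)=\Lambda(s)-\kappa\Lambda(z)$.
\end{lemma}

\begin{proof}
The number $C$ exists and is unique because $\im z\ne0$. Since $\re[Cz(1-\bar zx)]=s-\kappa|z|^2x$,
\[
h'(x)=-\frac{s}{1-sx}+\frac{s-\kappa|z|^2x}{1-2x\re z+|z|^2x^2}=\frac{x\,q(x)}{(1-sx)\,|1-zx|^2}.
\]
The last claim follows from $\sum_j\alpha_jh(a_j)=\Lambda(s)-\re[C\Lambda(z)]$.
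\end{proof}

\begin{lemma}\label{lem:low}
Assume \eqref{eq:reg}. If $z\in\HH$, $t>0$ and $\Lambda(z)=(r^2+t^2)/2$, then $\theta_{a_m,1/2}(z)\ge\arctan(t/r)$.
\end{lemma}

\begin{proof}
Write $a=a_m$, $\theta=\theta_{a,1/2}(z)$ and $\omega=\sqrt{1-az}$, so that $\im\omega<0$. Then
\[
\frac{\rmd}{\rmd z}\log\frac{1-\omega}{1+\omega}=\frac1{z\omega},
\qquad
\frac{1-\omega}{1+\omega}=\frac{1-|\omega|^2-2\rmi\im\omega}{|1+\omega|^2}\in\HH.
\]
The last quotient is positive for real $z\in(0,1/a)$. Hence $\theta$ is its argument, $\theta\in(0,\pi)$, and
\[
\cos\theta=\frac{1-|\omega|^2}{|1-\omega^2|}=\frac{1-|1-az|}{a|z|}.
\]
If $\theta\ge\pi/2$, there is nothing to prove. Otherwise set $\kappa=\cos^2\theta$ and $s=|z|\cos\theta$. Then $1-as=|1-az|>0$, so $s\in(0,1/a)$. Squaring this identity and using $s^2=\kappa|z|^2$ gives
\[
2\re z=2s+a(1-\kappa)|z|^2.
\]
With these choices, the function $q$ of Lemma~\ref{lem:test} is
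\[
q(x)=(1-\kappa)s|z|^2(a-x).
\]
So $h'(x)$ has the sign of $x$ for $x<a$, and $h\ge0$ on $(-\infty,a]$. This interval contains every $a_j$. By \eqref{eq:r} and Lemma~\ref{lem:test},
\[
\frac{r^2}2\ge\Lambda(s)\ge\kappa\Lambda(z)=\cos^2\theta\cdot\frac{r^2+t^2}2.
\]
This says that $\tan\theta\ge t/r$.
\end{proof}

\begin{lemma}\label{lem:up}
Under the assumptions of Lemma~\ref{lem:low}, $\theta_{-1,1/3}(z)\le\arctan(t/r)$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:test} with $s=\lambda^\star$ and $\kappa=r^2/(r^2+t^2)$. Then $\sum_j\alpha_jh(a_j)=0$.

We claim that $h(-1)\ge0$. Suppose instead that $h(-1)<0$. The function $q$ is affine and strictly decreasing; let $x_*$ be its zero. If $x_*\ge0$, then $h$ decreases on $[-1,0]$, which contradicts $h(-1)<0=h(0)$. So $x_*<0$. Then $h$ decreases on $(-\infty,x_*]$, increases on $[x_*,0]$ and decreases on $[0,1/s)$. It follows that $h\le\max\{h(-1),h(0)\}=0$ on $[-1,a_m]$. Hence $\sum_j\alpha_jh(a_j)\le\alpha_0h(-1)<0$. This contradiction proves the claim.

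Write $1+z=\rho e^{\rmi\psi}$ with $\psi\in(0,\pi)$, and put $\beta=\psi/(\rho\sin\psi)>0$. Then $\log(1+z)-\beta z$ is real and equals $U+V$, where
\[
U=\beta-1-\log\beta\ge0,\qquad V=1-\psi\cot\psi+\log\frac{\psi}{\sin\psi}.
\]
The partial fraction expansion of the cotangent and the product formula for the sine give
\[
V=\sum_{k\ge1}\left[\frac{2\psi^2}{k^2\pi^2-\psi^2}-\log\Bigl(1-\frac{\psi^2}{k^2\pi^2}\Bigr)\right]\ge\sum_{k\ge1}\frac{3\psi^2}{k^2\pi^2}=\frac{\psi^2}2.
\]
By the definition of $C$, we have $h(-1)=\log(1+s)-\beta s-\kappa(U+V)$. Therefore
\[
0<\kappa(U+V)\le\log(1+s)-\beta s\le U,
\]
where the last step is $\log y\le y-1$ at $y=\beta(1+s)$. Since $s>0$ and $\log(1+s)<s$, this chain forces $\beta<1$. It also gives
\[
\frac{t^2}{r^2}=\frac{1-\kappa}{\kappa}\ge\frac VU\ge\frac{\psi^2}{2U}.
\]
As $\beta<1$, Lemma~\ref{lem:tech} in Appendix~\ref{app:tech} applies and yields $\theta_{-1,1/3}(z)\le\arctan(\psi/\sqrt{2U})\le\arctan(t/r)$.
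\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Under \eqref{eq:reg}, insert Lemmas~\ref{lem:low} and~\ref{lem:up} into \eqref{eq:rep} and compare with \eqref{eq:craig}. This gives
\[
Q(\alpha+\tfrac13e_0,\mu)\le\bPhi(r)\le Q(\alpha+\tfrac12e_m,\mu).
\]
In the general case we only know that $\sum_j\alpha_ja_j\le0$. For $\delta>0$ let $\alpha^\delta=\alpha+\delta(2a_me_0+e_m)$. Then $\sum_j\alpha_j^\delta a_j<0$, so $\alpha^\delta$ satisfies \eqref{eq:reg}. Its function $\Lambda$ is the original one plus $\delta\varphi$, where
\[
\varphi(s)=2a_m\log(1+s)+\log(1-a_ms)
\]
is finite and bounded above on $[0,1/a_m)$. By \eqref{eq:r}, $r(\alpha^\delta,\mu)\to r(\alpha,\mu)$ as $\delta\downarrow0$. The two probabilities converge because $Q$ is continuous at $(\alpha^\pm,\mu)$.
\end{proof}

\subsection{Proof of Corollaries~\ref{cor:all} and~\ref{cor:two}}

For $\mu\ge\up f$, Corollary~\ref{cor:all} follows from Theorem~\ref{thm:main} and the monotonicity of $Q$. For $\mu\le\up f$, apply the theorem to $b-f$ and $b-\mu$, which exchanges the roles of the indices $0$ and $m$. We obtain
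\[
\P_{w\sim\Dir(\alpha+\frac13e_m)}(wf\le\mu)\le\bPhi\bigl(-r(\alpha,\mu)\bigr)\le\P_{w\sim\Dir(\alpha+\frac12e_0)}(wf\le\mu).
\]
Neither law of $wf$ has an atom at $\mu$. Taking complements and using monotonicity once more proves Corollary~\ref{cor:all}.

For Corollary~\ref{cor:two}, apply the right inequality in \eqref{eq:all} to $\alpha-\frac12e_m$ and the left one to $\alpha-\frac12e_0$. \qed

\subsection{Proof of Proposition~\ref{prop:opt}}

Let $Y_s$ denote a $\mathrm{Gamma}(s,1)$ variable.

(i) Fix $k\ge L$ and $x>k$, and take $\alpha=(n,k)$ and $\mu=x/n$. This pair lies in $\mathcal S_L$ for large $n$. As $n\to\infty$, formula \eqref{eq:Q} and the law of large numbers give $Q(\alpha+ce_1,\mu)\to\P(Y_{k+c}\ge x)$. Moreover,
\[
\frac{r(\alpha,\mu)^2}2=k\log\frac{kn}{(n+k)x}+n\log\frac{n^2}{(n+k)(n-x)}\longrightarrow x-k-k\log\frac xk=:\frac{r_x^2}2,
\]
with $r_x>0$. As $x\to\infty$,
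\[
\P(Y_{k+c}\ge x)\sim\frac{x^{k+c-1}e^{-x}}{\Gamma(k+c)},\qquad
\bPhi(r_x)\sim\frac{(e/k)^k\,x^ke^{-x}}{\sqrt{4\pi x}}.
\]
The ratio is of order $x^{c-1/2}$ and tends to $0$.

(ii) The median of $Y_s$ is $s-\frac13+o(1)$ as $s\to\infty$ \cite{choi,berg}. Since $c<\frac13$, we can fix $k\ge L$ with $\P(Y_{k+c}\le k)>\frac12$. Take $\alpha=(k,n)$ and $\mu=\up f=n/(n+k)$, so that $r(\alpha,\mu)=0$. By \eqref{eq:Q}, $Q(\alpha+ce_0,\mu)\to\P(Y_{k+c}\le k)$ as $n\to\infty$. Thus $Q(\alpha+ce_0,\mu)>\bPhi(r(\alpha,\mu))$ for some $n\ge L$. Both sides are continuous in $\mu$, so the inequality persists for $\mu$ slightly larger than $\up f$. \qed

\appendix

\section{Proof of Proposition~\ref{prop:rep}}\label{app:rep}

\subsection{The steepest descent path}

For $z=x+\rmi y\in\HH$,
\begin{equation}\label{eq:mono}
\partial_x\im\Lambda(x+\rmi y)=\im\Lambda'(z)=-y\sum_{j=0}^m\frac{\alpha_ja_j^2}{|1-a_jz|^2}<0.
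\end{equation}
Fix $y>0$. As $x\to-\infty$, $\im\Lambda(x+\rmi y)$ tends to $\pi\sum_{a_j<0}\alpha_j>0$. As $x\to+\infty$, it tends to $-\pi\sum_{a_j>0}\alpha_j<0$. So it has a unique zero $x(y)$, and $x(\cdot)$ is smooth on $(0,\infty)$ by the implicit function theorem.

Near $(x,y)=(\lambda^\star,0)$, the function
\[
\frac{\im\Lambda(x+\rmi y)}{y}=\int_0^1\re\Lambda'(x+\rmi uy)\,\rmd u
\]
extends smoothly to $y=0$. It vanishes at $(\lambda^\star,0)$, where its $x$-derivative is $\Lambda''(\lambda^\star)<0$. By the implicit function theorem and the uniqueness just shown, $x(\cdot)$ is smooth on $[0,\infty)$ with $x(0)=\lambda^\star$.

Let $\gamma(y)=x(y)+\rmi y$ and $F(y)=\Lambda(\gamma(y))$, which is real. From $\Lambda'(\gamma(y))=F'(y)/(x'(y)+\rmi)$ we get
\[
\im\Lambda'(\gamma(y))=-\frac{F'(y)}{1+x'(y)^2}.
\]
By \eqref{eq:mono}, $F'(y)>0$ for $y>0$. Also $F(0)=r^2/2$, and $F(y)\ge\sum_{a_j\ne0}\alpha_j\log(|a_j|y)\to\infty$ as $y\to\infty$. We may therefore define
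\[
z_t=\gamma\Bigl(F^{-1}\bigl((r^2+t^2)/2\bigr)\Bigr),\qquad t>0.
\]

\subsection{Inversion and change of contour}

Fix $j\in\{0,m\}$ and $c>0$, and write $a=a_j$, $\theta=\theta_{a,c}$. Let $S=\sum_ia_iG_i+aG$, where $G\sim\mathrm{Gamma}(c,1)$ is independent of the $G_i$. The variable $S$ has a density, and $Q(\alpha+ce_j,\mu)=\P(S>0)$. Put
\[
M(z)=e^{-\Lambda(z)}(1-az)^{-c}.
\]
Then $M(z)=\E e^{zS}$ for $-1<\re z<1/a_m$. Also $|M(z)|=O(|z|^{-c})$ uniformly as $|z|\to\infty$.

The function $u\mapsto e^{\lambda^\star u}\P(S>u)$ is continuous and integrable. By Fubini's theorem, $\int_\R e^{zu}\P(S>u)\,\rmd u=M(z)/z$ on the line $\re z=\lambda^\star$, and this transform is integrable along the line. Fourier inversion at $u=0$ and conjugate symmetry give
\[
\P(S>0)=\frac1\pi\im\int_{\lambda^\star}^{\lambda^\star+\rmi\infty}\frac{M(z)}z\,\rmd z.
\]

By Cauchy's theorem, the segment from $\lambda^\star$ to $\lambda^\star+\rmi T$ may be replaced by $\gamma([0,T])$ followed by a horizontal segment at height $T$. The horizontal segment contributes at most a constant times
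\[
\int_\R(x^2+T^2)^{-(1+c)/2}\,\rmd x=O(T^{-c}).
\]
Since $\Lambda$ is real on $\gamma$, it follows that
\[
\P(S>0)=\lim_{T\to\infty}\frac1\pi\int_0^Te^{-F(y)}\,\frac{\rmd}{\rmd y}\theta(\gamma(y))\,\rmd y.
\]

The function $\theta\circ\gamma$ is continuous on $[0,\infty)$ and vanishes at $0$. It is also bounded. Indeed, for a large fixed $T_0$, every $z\in\HH$ with $|z|\ge T_0$ is reached from $\rmi T_0$ by a vertical segment and a circular arc centered at $0$. On both pieces the integrand defining $\theta$ is $O(|v|^{-1-c})$. Integration by parts therefore leaves no boundary terms, and
\[
\P(S>0)=\frac1\pi\int_0^\infty\theta(\gamma(y))\,F'(y)\,e^{-F(y)}\,\rmd y.
\]
The substitution $F(y)=(r^2+t^2)/2$ gives \eqref{eq:rep}. \qed

\section{Technical Lemma}\label{app:tech}

\begin{lemma}\label{lem:tech}
Let $1+z=\rho e^{\rmi\psi}$ with $\rho>0$ and $\psi\in(0,\pi)$. If $\beta=\psi/(\rho\sin\psi)<1$, then
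\[
\theta_{-1,1/3}(z)\le\arctan\frac{\psi}{\sqrt{2(\beta-1-\log\beta)}}.
\]
\end{lemma}

\begin{proof}
\emph{Step 1: an explicit integral.}
Put $u_0=\tan(\psi/3)$ and $B=1/(\rho\cos^3(\psi/3))$. The inequality $u-u^3/3\le\arctan u$ for $u\ge0$ gives
\[
\frac{\sin\psi}{\cos^3(\psi/3)}=3u_0-u_0^3\le\psi.
\]
Hence $0<B\le\beta<1$. The path $v(u)=(1+\rmi u)^3/B-1$, $0\le u\le u_0$, starts at $1/B-1>0$, runs in $\HH$ and ends at $z$. Along it,
\[
\frac{\rmd v}{v(1+v)^{1/3}}=\frac{3\rmi B^{1/3}(1+\rmi u)}{(1-B-3u^2)+\rmi(3u-u^3)}\,\rmd u.
\]
Taking imaginary parts, we obtain
\begin{equation}\label{eq:theta3}
\theta_{-1,1/3}(z)=\int_0^{u_0}\frac{3B^{1/3}(1-B-u^4)}{P(u)}\,\rmd u,
\qquad
P(u)=(1-B)^2+(3+6B)u^2+3u^4+u^6.
\end{equation}

\emph{Step 2: a lower bound for the denominator.}
Let $\tau=\arctan u\in[0,\pi/2)$. Huygens' inequality $\tau\le\frac23\sin\tau+\frac13\tan\tau$ follows by integrating $2\cos\tau+\cos^{-2}\tau\ge3$. By convexity, $\tau^2\le\frac23\sin^2\tau+\frac13\tan^2\tau$, that is,
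\[
(1+u^2)\tau^2\le u^2+u^4/3.
\]
Next, with $x=B^{1/3}\in(0,1)$,
\[
(1-B)^2=(1-x)^2(1+x+x^2)^2\le3(1-x)^2(1+2x)=3+6B-9B^{2/3}.
\]
Combining these two inequalities gives
\[
(1+u^2)\bigl[(1-B)^2+9B^{2/3}\tau^2\bigr]\le(1-B)^2+\bigl[(1-B)^2+9B^{2/3}\bigr]u^2+3B^{2/3}u^4\le P(u).
\]
Now drop $-u^4$ from the numerator in \eqref{eq:theta3}, apply this bound, and change variables to $\tau$. With $H(y)=(1-y)y^{-1/3}$ we get
\[
\theta_{-1,1/3}(z)\le\int_0^{\psi/3}\frac{3B^{1/3}(1-B)}{(1-B)^2+9B^{2/3}\tau^2}\,\rmd\tau=\arctan\frac{\psi}{H(B)}.
\]

\emph{Step 3: conclusion.}
The function $H$ is positive and decreasing on $(0,1)$, so $H(B)\ge H(\beta)$. It remains to check that $H(y)^2\ge2(y-1-\log y)$ on $(0,1]$. The difference of the two sides vanishes at $y=1$, and its derivative is
\[
-2(1-y)\,y^{-5/3}\Bigl(\frac{1+2y}3-y^{2/3}\Bigr).
\]
This is nonpositive by the arithmetic--geometric mean inequality, so the difference is nonnegative on $(0,1]$.
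\end{proof}

\begin{thebibliography}{99}

\bibitem{alfers} D.~Alfers and H.~Dinges. A normal approximation for beta and gamma tail probabilities. \emph{Z. Wahrsch. Verw. Gebiete}, 65:399--420, 1984.

\bibitem{bmntv} D.~Belomestny, P.~M\'enard, A.~Naumov, D.~Tiapkin and M.~Valko. Sharp deviations bounds for Dirichlet weighted sums with application to analysis of Bayesian algorithms. arXiv:2304.03056, 2023.

\bibitem{berg} C.~Berg and H.~L.~Pedersen. The Chen--Rubin conjecture in a continuous setting. \emph{Methods Appl. Anal.}, 13, 2006. arXiv:math/0411282.

\bibitem{chen} J.~Chen and H.~Rubin. Bounds for the difference between median and mean of gamma and Poisson distributions. \emph{Statist. Probab. Lett.}, 4:281--283, 1986.

\bibitem{choi} K.~P.~Choi. On the medians of gamma distributions and an equation of Ramanujan. \emph{Proc. Amer. Math. Soc.}, 121:245--251, 1994.

\bibitem{craig} J.~W.~Craig. A new, simple and exact result for calculating the probability of error for two-dimensional signal constellations. In \emph{Proc. IEEE MILCOM}, 1991.

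\bibitem{daniels} H.~E.~Daniels. Saddlepoint approximations in statistics. \emph{Ann. Math. Statist.}, 25:631--650, 1954.

\bibitem{ferguson} T.~S.~Ferguson. A Bayesian analysis of some nonparametric problems. \emph{Ann. Statist.}, 1:209--230, 1973.

\bibitem{ganesh} A.~Ganesh and N.~O'Connell. An inverse of Sanov's theorem. \emph{Statist. Probab. Lett.}, 42:201--206, 1999.

\bibitem{harremoes} P.~Harremo\"es. Bounds on tail probabilities for negative binomial distributions. \emph{Kybernetika}, 52(6), 2016. See also arXiv:1601.05179.

\bibitem{henzi} A.~Henzi and L.~D\"umbgen. Various new inequalities for beta distributions. arXiv:2202.06718, 2022.

\bibitem{honda} J.~Honda and A.~Takemura. An asymptotically optimal bandit algorithm for bounded support models. In \emph{Proc. COLT}, 2010.

\bibitem{karlin} S.~Karlin and W.~J.~Studden. \emph{Tchebycheff Systems: With Applications in Analysis and Statistics}. Interscience, 1966.

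\bibitem{lo} A.~Y.~Lo. A large sample study of the Bayesian bootstrap. \emph{Ann. Statist.}, 15:360--375, 1987.

\bibitem{lugannani} R.~Lugannani and S.~Rice. Saddle point approximation for the distribution of the sum of independent random variables. \emph{Adv. Appl. Probab.}, 12:475--490, 1980.

\bibitem{peizer} D.~B.~Peizer and J.~W.~Pratt. A normal approximation for binomial, $F$, beta, and other common, related tail probabilities, I. \emph{J. Amer. Statist. Assoc.}, 63:1416--1456, 1968.

\bibitem{perraultA} P.~Perrault. Perturbed Kullback--Leibler deviation bounds for Dirichlet processes. arXiv:2503.17255, 2025.

\bibitem{perraultB} P.~Perrault. Sharper perturbed-Kullback--Leibler exponential tail bounds for Beta and Dirichlet distributions. arXiv:2508.07991, 2025.

\bibitem{riou} C.~Riou and J.~Honda. Bandit algorithms based on Thompson sampling for bounded reward distributions. In \emph{Proc. ALT}, 2020.

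\bibitem{rubin} D.~B.~Rubin. The Bayesian bootstrap. \emph{Ann. Statist.}, 9:130--134, 1981.

\bibitem{temme} N.~M.~Temme. The asymptotic expansion of the incomplete gamma functions. \emph{SIAM J. Math. Anal.}, 10:757--766, 1979.

\bibitem{tiapkin} D.~Tiapkin, D.~Belomestny, D.~Calandriello, E.~Moulines, R.~Munos, A.~Naumov, M.~Rowland, M.~Valko and P.~M\'enard. Optimistic posterior sampling for reinforcement learning with few samples and tight guarantees. arXiv:2209.14414, 2022.

\bibitem{zubkov} A.~M.~Zubkov and A.~A.~Serov. A complete proof of universal inequalities for the distribution function of the binomial law. \emph{Theory Probab. Appl.}, 57:539--544, 2013. arXiv:1207.3838.

\end{thebibliography}

\end{document}
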